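\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rema}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title{\bf Higher twisted zero-mode algebras and the existence of twisted modules for a vertex operator algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
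\maketitle

\begin{abstract}
Huang and Yang proved that the twisted zero-mode algebra $Z_g(V)$ and the twisted Zhu algebra $A_g(V)$ are isomorphic for every automorphism $g$ of a vertex operator algebra $V$. We strengthen this theorem in two ways. First, we prove it at all real levels and for the bimodules joining two levels, with no hypothesis on $V$ or $g$. Second, we prove that these algebras are not zero when $V$ is strongly finitely generated of CFT type and the eigenvalues of $g$ have absolute value one, for example when $g$ has finite order or is unipotent. Hence $V$ has an irreducible lower bounded $g$-twisted module. Neither $C_2$-cofiniteness nor unitarity is assumed. For $g$ of finite order the conclusion extends to subquotients of such $V$, and for $C_2$-cofinite $V$ it holds for every $g$. An example shows that a grading-restricted twisted module need not exist.
\end{abstract}

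\section{Introduction}

An orbifold conformal field theory has one sector for each element $g$ of a group of symmetries. In terms of a vertex operator algebra $V$, this sector is made of $g$-twisted $V$-modules. One therefore needs a way to describe these modules, and one needs to know that there are any. Both questions can be phrased in terms of associative algebras.

For $g=1$ the relevant algebras are Zhu's algebra \cite{Z} and the zero-mode algebra of Frenkel and Zhu \cite{FZ}. For $g$ of finite order, Dong, Li and Mason introduced $A_g(V)$ and its higher levels \cite{DLM1,DLM2}. Twisted modules for an arbitrary $g$, whose vertex operators may contain logarithms, were introduced by Huang \cite{H2} and studied further by Bakalov \cite{B}. In this generality, Huang and Yang \cite{HY} constructed $Z_g(V)$ and $A_g(V)$, related their modules to the top levels of twisted modules, and proved that $Z_g(V)\cong A_g(V)$. They also defined higher zero-mode algebras $Z_{g,n}(V)$, but did not study them.

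Later work on the higher levels treats automorphisms of finite order. The isomorphism theorem at higher levels is due to He \cite{He} for $g=1$ and to Han and Xiao \cite{HX} for $g$ of finite order. For the bimodules of Dong and Jiang \cite{DJ}, see \cite{HXX,X1}. The conjecture of Dong and Jiang that their simplest relations imply all the others was proved by Yiyi Zhu \cite{Zy}; see also \cite{XH}. Huang \cite{H4} assembled all levels into one algebra for $g=1$, and Xu \cite{X2} did so for $g$ of finite order.

In the present paper we first remove the restriction on $g$. For all real $n,m\ge0$ we define a quotient $A_{g,n,m}(V)$ of $V$, using only the analogues of the simplest relations of \cite{DJ}. We prove that it is isomorphic to the corresponding space of modes $Z_{g,n,m}(V)$, compatibly with products (Theorem \ref{iso}). The case $n=m=0$ is \cite[Theorem 6.1]{HY}. The proof uses two-point functions, following the idea of Li's regular representations \cite{L2} and its twisted version in \cite{Zy}.

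None of these isomorphism theorems excludes the possibility that both sides are zero, in which case there is no nonzero lower bounded twisted module. Dong, Li and Mason \cite{DLM3} excluded it when $V$ is simple and $C_2$-cofinite and $g$ has finite order. Existence is asserted in \cite{H3} for all grading-restricted vertex superalgebras and all automorphisms. That assertion is false in such generality, because the universal twisted module can be zero (Example \ref{ex-zero}), and we do not use it.

Our main result (Theorems \ref{nonzero} and \ref{exist}) contains the following statement. \emph{If $V$ is a strongly finitely generated vertex operator algebra of CFT type and all eigenvalues of $g$ have absolute value one, then $Z_g(V)\cong A_g(V)\ne0$, and $V$ has an irreducible lower bounded $g$-twisted module.} The automorphism may have infinite order and need not be semisimple. If it has finite order, $V$ need only be a subquotient of a strongly finitely generated vertex algebra, such as a coset or a fixed point subalgebra, and $g$ need not extend to the larger algebra. If $V$ is $C_2$-cofinite, or is an affine vertex operator algebra of a simple Lie algebra, $g$ may be arbitrary. We do not settle the case of an arbitrary pair $(V,g)$ with $V$ of CFT type; Remark \ref{open} says what remains.

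The idea of looking for twisted modules in the behavior of $\tr_V g^{-1}q^{L(0)}$ as $q\to1$ is that of \cite{DLM3}. There $C_2$-cofiniteness provides a differential equation with regular singular points, and no such equation is available to us. We prove instead that the modes of a strongly finitely generated vertex algebra are polynomially bounded in suitable norms. Polynomial energy bounds have been studied for unitary vertex operator algebras \cite{CT} and were recently proved for the strongly rational unitary ones \cite{O}. Like \cite{O}, we use the standard filtration by the total weight of the generators, but we use it to construct the norm, so positivity is not needed. We then show that $A_g(V)=0$ would force the trace to tend to zero faster than the Phragm\'en--Lindel\"of principle allows.

Section 2 recalls twisted modules and defines $Z_{g,n,m}(V)$. Section 3 proves the isomorphism theorem. Section 4 contains the bounds for modes, and Section 5 the proof that $A_g(V)\neq0$. Section 6 gives the existence theorem and two examples.

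\section{Twisted modules and the higher zero-mode algebras}

Throughout, $V=\coprod_{n\in\Z}V_{(n)}$ is a vertex operator algebra with $Y(u,x)=\sum_k u_kx^{-k-1}$, and $g$ is an automorphism of $V$. As in \cite[Section 2]{HY}, write $g=\sigma e^{2\pi i\CN}$. Here $\sigma$ is a semisimple automorphism, and $\CN$ is a locally nilpotent derivation commuting with $\sigma$ and with every $L(n)$. For a coset $\alpha\in\C/\Z$, let $V^{[\alpha]}$ be the eigenspace of $\sigma$ with eigenvalue $e^{2\pi i\alpha}$.

Put $\F_\alpha=z^{s}\C[z,z^{-1},(z-1)^{-1}]$ for any $s\in\alpha$. We write the expansions of $f\in\F_\alpha$ at $0$ and at $\infty$ as $\sum_{s\in\alpha}f^0_sz^s$ and $\sum_{s\in\alpha}f^\infty_sz^s$. At $z=1$ we expand $z^s$ by the binomial series. For $f\in\F_\alpha$ and $h\in\F_{-\alpha}$, the residue theorem gives
\begin{equation}\label{residue}
\res_{z=1}f(z)h(z)\frac{dz}{z}=\sum_{s\in\alpha}\bigl(f^\infty_sh^\infty_{-s}-f^0_sh^0_{-s}\bigr).
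\end{equation}
For $u\in V^{[\alpha]}$, $v\in V$ and $f\in\F_\alpha$, set
\[
\Y(u,z)=Y(z^{L(0)+\CN}u,z-1),\qquad u[f]v=\res_{z=1}f(z)\Y(u,z)v\,\frac{dz}{z}.
\]
Let $\D=L(-1)+L(0)+\CN$. The commutator formulas for its three summands give
\begin{equation}\label{D}
[\D,\Y(u,z)]=z\frac{d}{dz}\Y(u,z),\qquad [\D,u[f]]=-u[zf'],\qquad \Y(u,z)\one=z^{\D}u .
\end{equation}

\begin{defn}
A \emph{weak $g$-twisted module} is a vector space $W$ with operators $J_s(u)$, for $u\in V^{[\alpha]}$ and $s\in\alpha$, which are linear in $u$ and satisfy the following conditions. For given $u$ and $w\in W$, $J_s(u)w=0$ when $\Re s$ is large. We have $J_s(\one)=\delta_{s,0}$. Finally,
\begin{equation}\label{jacobi}
J_r(u[f]v)=\sum_{s\in\alpha}f^\infty_sJ_s(u)J_{r-s}(v)-\sum_{s\in\alpha}f^0_sJ_{r-s}(v)J_s(u)
\end{equation}
for $u\in V^{[\alpha]}$, $v\in V^{[\beta]}$, $f\in\F_\alpha$ and $r\in\alpha+\beta$. The module is \emph{graded} if $W=\coprod_{n\in\R}W(n)$, where $W(n)=0$ for $n<0$ and $J_s(u)W(n)\subset W(n-\Re s)$.
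\end{defn}

For $f=z^s(z-1)^l$, the identities (\ref{jacobi}) are the coefficients of Bakalov's Jacobi identity \cite{B} for $Y_0^g(u,x)=\sum_sJ_s(u)x^{-s-\wt u}$. The twisted vertex operator is $Y^g(u,x)=Y^g_0(x^{-\CN}u,x)$. By \cite[Theorem 2.10]{HY}, this Jacobi identity is equivalent to the duality property of $Y^g$ used in \cite{H2,HY}. We do not include an action of $g$ on $W$ in the definition; it will be supplied in Section 6. Taking $v=\one$, $r=s$ and $f=z^{s+1}(z-1)^{-2}$ in (\ref{jacobi}), we get
\begin{equation}\label{deriv}
J_s((\D+s)u)=0 .
\end{equation}

Let $T$ be the tensor algebra on the symbols $J_s(u)$, graded by $\deg J_s(u)=-\Re s$. Fix a real number $m\ge0$, and divide $T$ by the left ideal generated by the elements of degree less than $-m$. On each vector of the quotient, the sums in (\ref{jacobi}) are finite. Divide further by the $T$-submodule generated by the relations (\ref{jacobi}) and $J_s(\one)=\delta_{s,0}$, applied to all vectors. Give the image $1_m$ of $1$ the degree $m$. The result is a graded $g$-twisted module
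\[
Z_{g,\bullet,m}(V)=\coprod_{n\ge0}Z_{g,n,m}(V).
\]
It has the following universal property: for a graded $g$-twisted module $W$ and $w\in W(m)$, there is a unique homomorphism $Z_{g,\bullet,m}(V)\to W$ sending $1_m$ to $w$. Hence concatenation of words defines associative products
\[
Z_{g,n,p}(V)\times Z_{g,p,m}(V)\to Z_{g,n,m}(V).
\]

The algebra $Z_{g,n,n}(V)$ is the higher zero-mode algebra $Z_{g,n}(V)$ of \cite{HY}, with the ideals in the completed enveloping algebra understood to be closed. Indeed, the left ideal above is open in each homogeneous component, so completion does not change the quotient. In particular $Z_{g,0,0}(V)=Z_g(V)$.

\section{Isomorphisms between $Z_{g,n,m}(V)$ and $A_{g,n,m}(V)$}

Fix real numbers $n,m\ge0$. Let $\F_\alpha(n,m)$ consist of the $f\in\F_\alpha$ with $f^\infty_s=0$ for $\Re s\ge-n$ and $f^0_s=0$ for $\Re s\le m$. Let $a\in\alpha$ have the smallest real part greater than $m$, and let $b\in\alpha$ have the largest real part less than $-n$. Then $\F_\alpha(n,m)$ has the basis $z^a(z-1)^{-k}$, $k\ge a-b$.

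\begin{defn}
Let $A_{g,n,m}(V)=V/O_{n,m}$, where $O_{n,m}$ is the sum of
\begin{enumerate}
\item[(i)] the span $O'_{n,m}$ of all $u[f]v$ with $u\in V^{[\alpha]}$, $f\in\F_\alpha(n,m)$ and $v\in V$;
\item[(ii)] the spaces $(\D+s)V^{[\alpha]}$ with $s\in\alpha$ and $\Re s=m-n$;
\item[(iii)] the spaces $V^{[\alpha]}$ such that $\alpha$ has no element of real part $m-n$.
\end{enumerate}
\end{defn}

For $s\in\alpha$ with $\Re s\ge-n$, put
\[
\chi_s=\chi_s^{n,m}=z^a\sum_{j=0}^{s-b-1}\binom{s-a}{j}(z-1)^{s-a-j}.
\]
The sum is a truncation of the expansion of $z^{s-a}$ in descending powers of $z-1$. Therefore
\begin{equation}\label{chi}
(\chi_s)^\infty_t=\delta_{s,t}\quad(\Re t\ge-n),\qquad (\chi_s)^0_t=0\quad(\Re t\le m).
\end{equation}
For $p\ge0$ and $u\in V^{[\alpha]}$, define $u*_{n,p,m}v=u[\chi_s]v$ if there is an $s\in\alpha$ with $\Re s=p-n$, and $u*_{n,p,m}v=0$ otherwise.

When $n=m=0$, the relations (ii) and (iii) are cases of (i) with $v=\one$. Comparing the basis above with \cite[Section 4]{HY}, we see that $O_{0,0}=O'_{0,0}$ is the space $O_g(V)$, and that $A_{g,0,0}(V)$ with the product $*_{0,0,0}$ is $A_g(V)$.

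Say that $h\in\F_{-\alpha}$ has \emph{type $(n,m)$} if its exponents at $\infty$ have real part at most $n$ and its exponents at $0$ have real part at least $-m$.

\begin{lemma}\label{dual}
A series $h\in\C((z-1))$ satisfies $\res_{z=1}fh\,dz/z=0$ for all $f\in\F_\alpha(n,m)$ if and only if it is the expansion of an element of $\F_{-\alpha}$ of type $(n,m)$. In that case $\res_{z=1}\chi_sh\,dz/z=h^\infty_{-s}$.
\end{lemma}
\begin{proof}
The condition says that $z^{a-1}h$ is a Laurent polynomial in $z-1$ of degree at most $a-b-2$. Equivalently, $h\in\F_{-\alpha}$ has exponents in $1-a+\Z_{\ge0}$ at $0$ and in $-b-1-\Z_{\ge0}$ at $\infty$. By the choice of $a$ and $b$, this means that $h$ has type $(n,m)$. The last statement follows from (\ref{residue}) and (\ref{chi}).
\end{proof}

\begin{prop}\label{module}
For each $m\ge0$, the space $\coprod_{n\ge0}A_{g,n,m}(V)$ is a graded $g$-twisted module in which $J_s(u):A_{g,n+\Re s,m}(V)\to A_{g,n,m}(V)$ is induced by $u[\chi^{n,m}_s]$. If $\Re s=m-n$, this map sends the class of $\one$ to the class of $u$.
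\end{prop}
\begin{proof}
We first construct the module structure on $\coprod_nV/O'_{n,m}$. By Lemma \ref{dual}, a linear functional $\lambda$ on $V$ kills $O'_{n,m}$ exactly when all the series $\lambda(\Y(u,z)w)$ have type $(n,m)$. Fix such a $\lambda$. Let $(\lambda J_s(u))(w)$ be the coefficient of $z^{-s}$ in the expansion of $\lambda(\Y(u,z)w)$ at $\infty$. It equals $\lambda(u[\chi_s]w)$ if $\Re s\ge-n$, and is zero otherwise. Clearly $\lambda J_s(\one)=\delta_{s,0}\lambda$. We must show that $\lambda J_s(u)$ kills $O'_{n+\Re s,m}$ and that (\ref{jacobi}) holds.

Let $u\in V^{[\alpha]}$, $v\in V^{[\beta]}$ and $w\in V$. Put $Q=\bigl((z_1-z_2)(z_1-1)(z_2-1)\bigr)^K$. For large $K$, locality gives
\[
P:=Q\,\lambda(\Y(u,z_1)\Y(v,z_2)w)=Q\,\lambda(\Y(v,z_2)\Y(u,z_1)w)\in\C[[z_1-1,z_2-1]].
\]
By the first expression, the coefficient in $P$ of each power of $z_2-1$ lies in the finite-dimensional span of the $z_1^t$ with $t\in-\alpha$ and $-m\le\Re t\le n+2K$. The second expression gives the same statement with the variables exchanged and $\beta$ in place of $\alpha$. Hence $P$ is a finite linear combination of monomials $z_1^{t_1}z_2^{t_2}$ with $\Re t_1,\Re t_2\ge-m$.

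Put $F=P/Q$, and expand at $z_2=\infty$:
\[
F(zz_2,z_2)=\sum_{r\in\alpha+\beta}H_r(z)z_2^{-r},\qquad H_r\in\F_{-\alpha}.
\]
Conjugation by $z_2^{L(0)+\CN}$ gives
\[
\Y(\Y(u,z)v,z_2)=Y\bigl(Y((zz_2)^{L(0)+\CN}u,zz_2-z_2)z_2^{L(0)+\CN}v,z_2-1\bigr).
\]
So, by associativity in $V$, the series $\lambda(\Y(\Y(u,z)v,z_2)w)$ is the expansion of $F(zz_2,z_2)$ in powers of $z-1$. The expansions at $z=1$ and at $z_2=\infty$ commute, since $(zz_2-1)^{-K}$ is holomorphic near $(1,\infty)$. Thus, as series in $z-1$,
\begin{equation}\label{H1}
H_r(z)=\bigl(\lambda J_r(\Y(u,z)v)\bigr)(w).
\end{equation}
In particular $H_r=0$ for $\Re r<-n$.

In the same way, $(\lambda J_s(u))(\Y(v,z_2)w)$ is the coefficient of $z_1^{-s}$ in the expansion of $F$ at $z_1=\infty$. This coefficient belongs to $\F_{-\beta}$. Its exponents at $0$ have real part at least $-m$, because those of $P$ do. Its expansion at $\infty$ is $\sum_r(H_r)^\infty_{-s}z_2^{s-r}$. It therefore has type $(n+\Re s,m)$, and so $\lambda J_s(u)$ kills $O'_{n+\Re s,m}$. We have also obtained the first of the formulas
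\begin{equation}\label{H2}
(\lambda J_s(u)J_{r-s}(v))(w)=(H_r)^\infty_{-s},\qquad
(\lambda J_{r-s}(v)J_s(u))(w)=(H_r)^0_{-s}.
\end{equation}
The second follows by exchanging $u$ and $v$, which amounts to expanding $F$ in $|z_2|>|z_1|>1$. Now (\ref{H1}), (\ref{H2}) and (\ref{residue}), applied to $f$ and $H_r$, give (\ref{jacobi}).

Next we show that the relations (ii) and (iii) span a submodule. Those in (iii) are clearly preserved. For (ii), formula (\ref{D}) gives
\[
u[\chi_s](\D+r)v=(\D+r+s)u[\chi_s]v+u[z\chi_s'-s\chi_s]v,
\]
and $z\chi_s'-s\chi_s\in\F_\alpha(n,m)$ by (\ref{chi}).

Finally let $\Re s=m-n$. Modulo (ii) we have $\Y(u,z)\one=z^\D u\equiv z^{-s}u$. Since $z^{-s}$ has type $(n,m)$, Lemma \ref{dual} gives $u[\chi_s]\one\equiv u$.
\end{proof}

For $u\in V^{[\alpha]}$, put $\phi_{n,m}(u)=J_s(u)1_m$ if there is an $s\in\alpha$ with $\Re s=m-n$, and $\phi_{n,m}(u)=0$ otherwise.

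\begin{thm}\label{iso}
For every $V$, every $g$ and all real $n,m\ge0$, the map $\phi_{n,m}$ induces an isomorphism $A_{g,n,m}(V)\to Z_{g,n,m}(V)$. Moreover, for $p\ge 0$,
\begin{equation}\label{mult}
\phi_{n,m}(u*_{n,p,m}v)=\phi_{n,p}(u)\phi_{p,m}(v).
\end{equation}
In particular $A_{g,n}(V):=A_{g,n,n}(V)$ is an associative algebra isomorphic to $Z_{g,n}(V)$.
\end{thm}
\begin{proof}
Suppose that $\Re r=m-n$ and that $f^0_t=0$ for $\Re t\le m$. Then (\ref{jacobi}) reduces to
\[
J_r(u[f]v)1_m=\sum_{\Re t\ge-n}f^\infty_tJ_t(u)J_{r-t}(v)1_m .
\]
Together with (\ref{deriv}), this shows that $\phi_{n,m}$ kills $O_{n,m}$. Taking $f=\chi_s$ gives (\ref{mult}). Thus $\coprod_n\phi_{n,m}(V)$ is a submodule containing $1_m$, and $\phi_{n,m}$ is surjective.

By Proposition \ref{module} and the universal property, there is a homomorphism $Z_{g,\bullet,m}(V)\to\coprod_nA_{g,n,m}(V)$ sending $1_m$ to the class of $\one$. It sends $\phi_{n,m}(u)$ to the class of $u$, which proves injectivity.
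\end{proof}

Give $A_g^\infty(V)=\coprod_{n,m}A_{g,n,m}(V)$ the matrix product defined by the $*_{n,p,m}$. The classes $1_n$ of $\one$ in $A_{g,n}(V)$ are orthogonal idempotents.

\begin{cor}\label{cat}
The category of graded $g$-twisted modules, with degree-preserving maps, is isomorphic to the category of $A_g^\infty(V)$-modules $W$ with $W=\coprod_n1_nW$. The functor $W\mapsto W(m)$ has the left adjoint and right inverse
\[
M\mapsto\coprod_nA_{g,n,m}(V)\otimes_{A_{g,m}(V)}M.
\]
It induces a bijection from the isomorphism classes of simple graded modules with $W(m)\ne0$ to those of simple $A_{g,m}(V)$-modules.
\end{cor}
\begin{proof}
The universal property makes a graded twisted module an $A_g^\infty(V)$-module. Conversely, let $J_s(u)$ act on $1_mW$ by the class of $u$ in $A_{g,m-\Re s,m}(V)$, and by zero if $\Re s>m$. For $w\in1_mW$, the map $x\mapsto xw$ from $\coprod_nA_{g,n,m}(V)$ to $W$ commutes with these operators. So the module axioms hold on $w$.

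The remaining statements are the usual facts about the idempotent $1_m$. The simple module attached to a simple $M$ is the quotient of the induced module by its largest graded submodule that vanishes in degree $m$.
\end{proof}

\section{Bounds for modes}

A graded vertex algebra $U$ is of \emph{CFT type} if $U_{(n)}=0$ for $n<0$ and $U_{(0)}=\C\one\ne0$. It is then \emph{strongly finitely generated} if there is a finite set $E$ of homogeneous vectors of positive weight such that the vectors $e^1_{-n_1}\cdots e^l_{-n_l}\one$, with $e^j\in E$ and $n_j\ge1$, span $U$. A \emph{subquotient} of $U$ is the quotient of a graded vertex subalgebra by a graded ideal.

We now use untwisted modes, which we write as $o_k(v)=v_{\wt v-1+k}$ for $k\in\Z$. They lower weights by $k$. They satisfy (\ref{jacobi}) for the identity automorphism, and we denote the bracket in that case by $u[f]_1v$.

\begin{prop}\label{norm}
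Let $U$ be a strongly finitely generated vertex algebra of CFT type. There are constants $c$ and $C_v$, $v\in U$, with the following property. For every integer $N\ge2$ there are norms on $U_{(0)},\dots,U_{(N)}$ such that
\begin{equation}\label{bound}
\|o_k(v):U_{(p)}\to U_{(p-k)}\|\le N^{C_v}\qquad(0\le p\le N,\ 0\le p-k\le N).
\end{equation}
Moreover $\dim U_{(p)}\le e^{c\sqrt p}$ for all $p\ge 0$.
\end{prop}
\begin{proof}
A \emph{word} is a formal product $X=o_{k_1}(e^1)\cdots o_{k_l}(e^l)$ with $e^j\in E$. Its \emph{size} is $|X|=\sum_j\wt e^j$. It \emph{fits at $p$} if all the weights $p$, $p-k_l$, \dots, $p-k_l-\cdots-k_1$ lie in $[0,N]$. It is a \emph{creation word} if all $k_j<0$. The \emph{cost} of a linear combination is the sum of the absolute values of its coefficients. All exponents of $N$ below are independent of $N$.

\emph{Step 1. If $v$ has weight $h$ and $p,p-k\in[0,N]$, then $o_k(v)$ acts on $U_{(p)}$ as a linear combination of words that fit at $p$ and have size at most $h$, with cost at most $N^{C'_v}$.}

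We use induction on $h$, the case $h=0$ being clear. We may take $v=e_{-j-1}w$ with $e\in E$, $j\ge0$ and $\wt e+\wt w\le h$. For $f=(z-1)^{-j-1}$, the vector $v-e[f]_1w$ is a sum of vectors of weight less than $h$. By (\ref{jacobi}),
\[
o_k(e[f]_1w)=\sum_{s<0}f^\infty_s\,o_s(e)o_{k-s}(w)-\sum_{s\ge0}f^0_s\,o_{k-s}(w)o_s(e).
\]
On $U_{(p)}$, the intermediate weight is less than $p-k$ in the first sum and at most $p$ in the second. Terms with negative intermediate weight vanish. At most $2N+1$ terms remain, and their coefficients are at most $(N+j)^j$ in absolute value. Now apply the induction hypothesis to $w$.

\emph{Step 2. There is a $C>0$ such that, if $X$ fits at $0$ and is not a creation word, then $X\one$ is a linear combination of cost at most $N^C$ of vectors $X'\one$, where $X'$ fits at $0$ and $|X'|<|X|$.}

Let $o_k(e)$ be the rightmost letter of $X$ with $k\ge0$. The letters to its right raise the weight, so there are at most $N$ of them. Move $o_k(e)$ past them; it kills $\one$. This produces at most $N$ terms, in each of which two letters are replaced by
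\begin{equation}\label{comm}
[o_k(e),o_{k'}(e')]=\sum_{j\ge0}\binom{\wt e-1+k}{j}o_{k+k'}(e_je').
\end{equation}
In these terms no intermediate weight exceeds $N$, and we discard those with a negative intermediate weight. There are finitely many nonzero vectors $e_je'$, each of weight less than $\wt e+\wt e'$, and $k\le N$. Step 1, applied to these vectors, proves the claim.

\emph{Step 3.} Put $\Lambda=N^C$. For $w\in U_{(p)}$ with $p\le N$, define
\[
\|w\|=\inf\Bigl\{\sum_X|c_X|\Lambda^{|X|}\ :\ w=\sum_Xc_XX\one\Bigr\},
\]
where the sums are finite and run over the words that fit at $0$ and raise the weight by $p$. This is a seminorm. By Step 2 and induction on size, the infimum does not change if we allow only creation words. There are finitely many of these, so the seminorm is a norm. Adding a letter on the left shows that $\|o_k(e)\|\le\Lambda^{\wt e}$ between weights in $[0,N]$. Step 1 now gives (\ref{bound}).

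Finally, (\ref{comm}) and Steps 1 and 2 allow us to reorder a creation word applied to $\one$, modulo creation words of smaller size. So $\dim U_{(p)}$ is at most the number of partitions of $p$ into parts of $|E|$ colors. This number is at most $e^{c\sqrt p}$.
\end{proof}

\begin{defn}
The automorphism $g$ is \emph{tempered} if there is a constant $C$ such that, for every $N\ge2$, the following hold on $\coprod_{p\le N}V_{(p)}$: each eigenvalue $\mu$ of $g$ satisfies $\bigl|\log|\mu|\bigr|\le C\sqrt N$, and $\CN^j=0$ for $j\ge N^C$.
\end{defn}

\begin{cor}\label{norm-g}
Let $V$ be a subquotient of a strongly finitely generated vertex algebra of CFT type, and let $g$ be tempered. Then, for suitable constants independent of $N$, there are norms on $V_{(0)},\dots,V_{(N)}$ that satisfy (\ref{bound}) and
\begin{equation}\label{trace}
|\tr_{V_{(p)}}Xg^{-1}|\le e^{c\sqrt N}\|X\|\qquad(p\le N,\ X\in\operatorname{End}V_{(p)}).
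\end{equation}
\end{cor}
\begin{proof}
Restricting the norms of Proposition \ref{norm} and passing to quotient norms preserves (\ref{bound}). Replace the resulting norms by
\[
\|w\|'=\sum_{\alpha}\sum_{j\ge0}\|\CN^jw^{[\alpha]}\|,
\]
where $w^{[\alpha]}$ is the component of $w$ in $V^{[\alpha]}$. For $v\in V^{[\beta]}$ we have
\[
\CN^jo_k(v)=\sum_l\binom jlo_k(\CN^lv)\CN^{j-l}.
\]
Here $l$ is bounded in terms of $v$, and only $j<N^C$ matters. So (\ref{bound}) still holds, with a larger $C_v$. Also $\|\CN\|'\le1$, which gives $\|g^{-1}\|'\le e^{2\pi+C\sqrt N}$. The absolute value of a trace is at most the dimension times the operator norm, and (\ref{trace}) follows.
\end{proof}

\section{Nonvanishing of $Z_g(V)$ and $A_g(V)$}

In this section $V\ne0$ and $g$ satisfy the hypotheses of Corollary \ref{norm-g}. The letter $C$ denotes positive constants that may change from line to line. For a weight-preserving operator $X$, put
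\[
\Tr_tX=\sum_{n\ge0}e^{-nt}\tr_{V_{(n)}}Xg^{-1}.
\]
By Corollary \ref{norm-g} with $N=n+2$, the series $\Tr_to_0(v)$ converges absolutely for $\Re t>0$. We shall also use the estimate
\begin{equation}\label{sum}
\sum_{n\ge0}e^{c\sqrt n-nt}\le Ce^{C/t}\qquad(t>0),
\end{equation}
which follows from $c\sqrt n\le nt/2+c^2/(2t)$.

We recall the change of coordinates of \cite{Z,H1}. There is an operator $R=\exp(\sum_{j>0}c_jL(j))$ on $V$ such that
\[
RY(u,x)v=Y(e^{xL(0)}Ru,e^x-1)Rv .
\]
In the notation of \cite{HY}, $R=\mathcal U(1)(2\pi i)^{-L(0)}$. It commutes with $g$, fixes $\one$ and does not raise weights. The substitution $z=e^x$ gives
\begin{equation}\label{R}
(Ru)[f](Rv)=R\res_xf(e^x)Y(e^{x\CN}u,x)v .
\end{equation}

A \emph{$g$-kernel} is a meromorphic function $\Phi$ on $\C$, with values in a finite-dimensional subspace of $V$, which has poles only in $2\pi i\Z$, satisfies $\Phi(x+2\pi i)=g\Phi(x)$, and decays exponentially as $|\Re x|\to\infty$ in each horizontal strip. The functions $f(e^x)e^{x\CN}u$ with $u\in V^{[\alpha]}$ and $f\in\F_\alpha(0,0)$ are $g$-kernels, and they span all $g$-kernels. Indeed, for $s\in\alpha$, each coordinate of $e^{-x(s+\CN)}\Phi(x)^{[\alpha]}$ is a rational function of $e^x$, and the decay of $\Phi$ is the required condition on exponents. By (\ref{R}), therefore,
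\begin{equation}\label{kernel}
R^{-1}O_g(V)=\operatorname{span}\{\res_xY(\Phi(x),x)v\ :\ \Phi\text{ a $g$-kernel},\ v\in V\}.
\end{equation}
This description is valid for any $V$ and $g$.

For $\ell>0$, put $t=4\pi^2/\ell$ and $\theta=t/(2\pi i)$, and define
\[
\lambda_\ell(v)=\Tr_to_0(R\theta^{L(0)}v).
\]
The next lemma is a form of the recursion of \cite{Z,DLM3}. We prove it because $g$ need not be semisimple.

\begin{lemma}\label{torus}
For every $g$-kernel $\Phi$ and every $v\in V$,
\[
\lambda_\ell\bigl(\res_xY(\Phi(x),x)v\bigr)=-\lambda_\ell\Bigl(\res_xY\Bigl(\sum_{j\in\Z\setminus\{0\}}\Phi(x+j\ell),x\Bigr)v\Bigr).
\]
\end{lemma}
\begin{proof}
Fix $v$. For $u\in V$ put
\[
a_k(u)=\Tr_to_k(u)o_{-k}(v),\qquad b_k(u)=\Tr_to_{-k}(v)o_k(u).
\]
For $k\ge0$, the operators in $a_{-k}$ and $b_k$ first lower the weight by $k$, so they vanish on $V_{(n)}$ for $n<k$. By Corollary \ref{norm-g}, these two series converge absolutely, and the sums of the absolute values of their terms are $O(e^{-kt'})$ for every $t'<t$. By (\ref{jacobi}), $a_k(u)-b_k(u)=\Tr_to_0(u[z^k]_1v)$, which is a polynomial $d_k(u)$ in $k$. So all $a_k$ and $b_k$ converge. Cyclicity of the trace gives
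\begin{equation}\label{cyclic}
b_k(u)=e^{-kt}a_k(gu).
\end{equation}

Define
\[
G(u,y)=\sum_{k<0}a_k(u)e^{-ky}+\sum_{k\ge0}b_k(u)e^{-ky}+\sum_{k\ge0}d_k(u)e^{-ky},
\]
where the last series is summed to a rational function of $e^y$. Then $G$ is $2\pi i$-periodic and meromorphic for $|\Re y|<t$, with poles only in $2\pi i\Z$. It equals $\sum_ka_k(u)e^{-ky}$ for $0<\Re y<t$, and $\sum_kb_k(u)e^{-ky}$ for $-t<\Re y<0$. By (\ref{cyclic}), $G(u,y-t)=G(gu,y)$. Hence $G$ extends meromorphically to $\C$, with poles only in $2\pi i\Z+t\Z$.

For $f=(z-1)^j$ with $j\in\Z$, the residue theorem on an annulus and (\ref{jacobi}) give
\[
\res_{y=0}f(e^y)G(u,y)=\sum_k\bigl(f^\infty_ka_k(u)-f^0_kb_k(u)\bigr)=\Tr_to_0(u[f]_1v).
\]
The sums over $k$ and over the weights may be exchanged by the estimate above. Thus the Laurent series of $G(u,y)$ at $0$ is $\Tr_to_0(Y(e^{yL(0)}u,e^y-1)v)$.

Now replace $u$, $v$ and $y$ by $R\theta^{L(0)}u$, $R\theta^{L(0)}v$ and $\theta x$. Since $2\pi i\theta=t$ and $\ell\theta=-2\pi i$, the series $\lambda_\ell(Y(u,x)v)$ is the Laurent series of a meromorphic function $H(u,x)$ with poles only in $2\pi i\Z+\ell\Z$, and
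\[
H(u,x+\ell)=H(u,x),\qquad H(gu,x+2\pi i)=H(u,x).
\]
So $H\bigl(\sum_{j\in\Z}\Phi(x+j\ell),x\bigr)$ is an elliptic function with at most one pole modulo this lattice. Its residue at $0$ vanishes, which is the assertion.
\end{proof}

\begin{lemma}\label{contract}
Suppose that $A_g(V)=0$. Then there are a finite set $\mathcal B$ of homogeneous vectors and numbers $\delta,\ell_0>0$ such that, for all $\ell\ge\ell_0$ and all $w\in V$,
\[
|\lambda_\ell(w)|\le e^{-\delta\ell}\max\{|\lambda_\ell(a_kb_{k'}w)|\ :\ a,b\in\mathcal B,\ k,k'\ge-1\}.
\]
\end{lemma}
\begin{proof}
By (\ref{R}), $\one$ is a finite sum of vectors $\res_x\varphi(x)Y(e^{x\CN}u,x)v$, where $u\in V^{[\alpha]}$, $\varphi(x)=f(e^x)$ and $f\in\F_\alpha(0,0)$. Projecting to $V^{[0]}$, we may assume that $v\in V^{[-\alpha]}$ in each summand.

Put $\eta(y)=(e^y-1)^{-1}$, and substitute this expression for $\one$ in
\[
w=\res_y\eta(y)Y(e^{y\CN}\one,y)w.
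\]
Since $\CN$ is a derivation, the Jacobi identity of $V$ turns each summand into
\begin{align*}
&\res_x\res_y\eta(y)\varphi(x-y)\,Y(e^{x\CN}u,x)Y(e^{y\CN}v,y)w\\
&\qquad-\res_y\res_x\eta(y)\varphi(-y+x)\,Y(e^{y\CN}v,y)Y(e^{x\CN}u,x)w .
\end{align*}
Here $\varphi$ is expanded in nonnegative powers of $y$ in the first line and of $x$ in the second. Only finitely many terms of each expansion contribute.

For every $k\ge0$, both $\varphi^{(k)}(x)e^{x\CN}u$ and $\eta(y)\varphi^{(k)}(-y)e^{y\CN}v$ are $g$-kernels. We may therefore apply Lemma \ref{torus} to the outer residue in each line. The value of $\lambda_\ell$ on the summand equals its value on
\begin{align*}
&-\res_x\res_y\sum_{j\ne0}\eta(y)\varphi(x+j\ell-y)\,Y(e^{(x+j\ell)\CN}u,x)Y(e^{y\CN}v,y)w\\
&\qquad+\res_y\res_x\sum_{j\ne0}\eta(y+j\ell)\varphi(x-y-j\ell)\,Y(e^{(y+j\ell)\CN}v,y)Y(e^{x\CN}u,x)w .
\end{align*}

Choose $d$ so that all the $u$ and $v$ lie in $\coprod_{p\le d}V_{(p)}$, and let $\mathcal B$ be a homogeneous basis of this space. Expand the arguments of the vertex operators in $\mathcal B$. The scalar coefficient functions do not depend on $w$. For large $\ell$, their products with $y$ are holomorphic on $|x|,|y|\le2$ and are bounded there by $Ce^{-2\delta\ell}$, for some $\delta>0$. This is because $\varphi$ decays exponentially, $\eta$ is bounded away from its poles, and $e^{j\ell\CN}$ is polynomial in $j\ell$.

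Taking the residues expresses $\lambda_\ell(w)$ as a linear combination of the $\lambda_\ell(a_kb_{k'}w)$ with $k,k'\ge-1$. By Cauchy's inequalities, the absolute values of the coefficients have sum at most $Ce^{-2\delta\ell}$. This is at most $e^{-\delta\ell}$ for large $\ell$.
\end{proof}

We shall iterate Lemma \ref{contract} a number of times proportional to $\ell$. For this we need a bound that is explicit in the length of a product.

\begin{lemma}\label{words}
Let $\mathcal B$ be a finite set of homogeneous vectors. There is a constant $C$ such that
\[
|\lambda_\ell(a^1_{k_1}\cdots a^l_{k_l}\one)|\le e^{C(l^2+\ell)}
\]
for all $\ell\ge1$, $l\ge1$, $a^j\in\mathcal B$ and $k_j\ge-1$.
\end{lemma}
\begin{proof}
Let $d\ge1$ bound the weights in $\mathcal B$, and put $P=ld$. Let $\xi$ be the vector in the statement. Consider one stage $w\mapsto a_kw$ in its construction, so that $\wt a+\wt w\le P$.

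Write $(\log z)^k=\sum_{j\ge-1}c_{k,j}(z-1)^j$. On $|z-1|=1/2$ we have $1/3<|\log z|<1$, so $|c_{k,j}|\le3\cdot2^j$. Formula (\ref{R}) for the identity automorphism gives
\begin{equation}\label{stage}
R(a_kw)=\sum_{j=-1}^{P}c_{k,j}\,(Ra)[(z-1)^j]_1(Rw),
\end{equation}
since the terms with $j>P$ have negative weight.

Fix $n\ge0$, and use the norms of Corollary \ref{norm-g} with $N=n+lP+2$. For $M\le N$, let $|v|_M$ be the largest norm of a mode $o_r(v)$ between two weight spaces of weight at most $M$. Suppose that $M+P\le N$, and apply (\ref{jacobi}) to a term of (\ref{stage}) between two such spaces. For $j\ge0$, the intermediate weights are at most $M+P$, and the absolute values of the coefficients have sum $2^{j+1}$. For $j=-1$, the intermediate weights are at most $M$, and at most $2M+1$ terms contribute, with coefficients $\pm1$. Since $|Ra|_N\le N^C$, we obtain
\[
|R(a_kw)|_M\le e^{Cl}N^C|Rw|_{M+P}.
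\]
Applying this $l$ times gives $|R\xi|_n\le e^{Cl^2}N^{Cl}$.

We have $\sqrt N\le\sqrt n+Cl$, and $N^K\le(2K)!\,e^{\sqrt N}$ for every positive integer $K$. So (\ref{trace}) gives
\[
|\tr_{V_{(n)}}o_0(R\xi)g^{-1}|\le e^{Cl^2+C\sqrt n},
\]
with $C$ independent of $l$ and $n$. Finally $|\theta|^{\wt\xi}\le(2\pi)^P$. Summing over $n$ by (\ref{sum}) proves the lemma.
\end{proof}

\begin{thm}\label{nonzero}
Let $V$ be a nonzero vertex operator algebra which is a subquotient of a strongly finitely generated vertex algebra of CFT type. Let $g$ be a tempered automorphism of $V$. Then $Z_{g,n}(V)\cong A_{g,n}(V)\ne0$ for every $n\ge0$.
\end{thm}
\begin{proof}
Since $O_{n,n}\subset O_{0,0}$, it suffices to show that $A_g(V)\ne0$. Suppose otherwise. Consider
\[
S(t)=\sum_{n\ge0}e^{-nt}\tr_{V_{(n)}}g^{-1}.
\]
This function is holomorphic for $\Re t>0$, and $|S(t)|\le Ce^{C/\Re t}$ by (\ref{trace}) and (\ref{sum}). It is not identically zero, because $V_{(0)}=\C\one$ gives $S(t)\to1$ as $t\to+\infty$.

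For $\ell>0$ we have $S(4\pi^2/\ell)=\lambda_\ell(\one)$. Apply Lemma \ref{contract} $j$ times and then Lemma \ref{words}. For large $\ell$ and every $j\ge1$, this gives
\[
|S(4\pi^2/\ell)|\le\exp\bigl(-j\delta\ell+C(4j^2+\ell)\bigr).
\]
Choose $j=\lfloor\delta\ell/(8C)\rfloor$. Then, for some $\varepsilon>0$ and all large $\ell$,
\begin{equation}\label{decay}
|S(4\pi^2/\ell)|\le e^{-\varepsilon\ell^2}.
\end{equation}

For $\Re\zeta>0$, the number $\ell=\zeta^{2/3}$ satisfies $|\arg\ell|<\pi/3$, so $\Re(1/\ell)\ge1/(4\Re\ell)$. Hence, for a large constant $C'$, the function
\[
F(\zeta)=S(4\pi^2\zeta^{-2/3})\,e^{-C'\zeta^{2/3}}
\]
is holomorphic and bounded on the right half plane. By (\ref{decay}), it is $O(e^{-\varepsilon\zeta^{4/3}})$ on the positive real axis.

For any $K>0$, the function $F(\zeta+1)e^{K\zeta}$ has exponential type and is bounded on the imaginary axis and on the positive real axis. The Phragm\'en--Lindel\"of principle, applied first in the two quadrants and then in the half plane, gives $|F(\zeta+1)|\le e^{-K\Re\zeta}\sup|F|$. Letting $K\to\infty$ gives $F=0$. Thus $S=0$, a contradiction.
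\end{proof}

\section{Existence of twisted modules}

Let $B$ be the operator that acts as $\log|\mu|$ on the generalized eigenspace of $g$ with eigenvalue $\mu$. It is a derivation of $V$ that kills $\omega$. For $s\in\C$ put $g_s=ge^{(s-1)B}$. Then $g_1=g$, and the eigenvalues of $g_0$ have absolute value one. For real $s$, the map $\Phi(x)\mapsto e^{sxB/2\pi i}\Phi(x)$ is a bijection from $g_0$-kernels to $g_s$-kernels.

\begin{thm}\label{exist}
Let $V$ be a vertex operator algebra of CFT type and $g$ an automorphism of $V$. Assume one of the following.
\begin{enumerate}
\item $V$ is a subquotient of a strongly finitely generated vertex algebra of CFT type, and $g$ has finite order.
\item $V$ is strongly finitely generated, and all eigenvalues of $g$ have absolute value one.
\item $V$ is $C_2$-cofinite.
\item $V$ is strongly finitely generated, and $B=h_0$ for some $h\in V_{(1)}$ fixed by $g$.
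\end{enumerate}
Then $Z_g(V)\cong A_g(V)\ne0$, and $V$ has an irreducible lower bounded generalized $g$-twisted module in the sense of \cite{HY}.
\end{thm}
\begin{proof}
In case 1, $g$ is clearly tempered. In case 2, $\coprod_{p\le N}V_{(p)}$ is spanned by monomials of length at most $N$ in the generators. If $\CN^d$ kills the generators, then $\CN^{dN}$ kills these monomials, so $g$ is tempered.

In case 3 we use the theorem of Gaberdiel and Neitzke \cite{GN}. If a set $E$ of homogeneous vectors spans $V$ modulo $C_2(V)$, then $V$ is spanned by the vectors $e^1_{-n_1}\cdots e^l_{-n_l}\one$ with $e^j\in E$ and $n_1>\cdots>n_l>0$. We can take $E$ finite and consisting of generalized eigenvectors of $g$. Then $V$ is strongly finitely generated, and such a monomial of weight at most $N$ has length $O(\sqrt N)$. Hence every $g$ is tempered. In these three cases Theorem \ref{nonzero} gives $A_g(V)\ne0$.

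In case 4 we use a form of Li's $\Delta$-operator \cite{L1}. Put $\Delta=e^{h_1/2\pi i}$; it fixes $\one$ and commutes with $g_0$. Skew-symmetry gives $h_0h=0$, so $h_0$ and $h_1$ commute. Since $[h_1,Y(u,x)]=Y((h_1+xh_0)u,x)$, we obtain
\[
\Delta Y(u,x)v=Y(e^{xB/2\pi i}\Delta u,x)\Delta v .
\]
By (\ref{kernel}), $\Delta$ maps $R^{-1}O_{g_0}(V)$ onto $R^{-1}O_g(V)$. So $A_g(V)\neq0$ by case 2 for $g_0$.

It remains to construct the module. Write $A=A_g(V)$, and let $\bar\omega$ be the class of $\omega$. We claim that $A(\bar\omega-\mu)\ne A$ for some $\mu\in\C$. Otherwise every $\bar\omega-\mu$ has a left inverse $b_\mu$. Since $A$ has countable dimension, there is a nontrivial relation $\sum_jc_jb_{\mu_j}=0$ with distinct $\mu_j$. Multiplying it on the right by $\prod_j(\bar\omega-\mu_j)$ shows that a nonzero polynomial kills $\bar\omega$. Then a product of left invertible elements is zero, which is impossible as $A\ne0$.

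Let $M$ be a simple quotient of $A/A(\bar\omega-\mu)$. Let $W$ be the simple graded module with $W(0)=M$ given by Corollary \ref{cat}. It is generated by an eigenvector of $L^g(0)=J_0(\omega)$. By (\ref{jacobi}) and (\ref{deriv}),
\[
[L^g(0),J_s(v)]=-J_s((s+\CN)v).
\]
Hence $W(n)$ is the direct sum of the generalized eigenspaces of $L^g(0)$ whose eigenvalues have real part $\Re\mu+n$. In particular $W$ is lower bounded. Every submodule is graded, so $W$ is irreducible. The same formula shows that $e^{-2\pi iL^g(0)}$ conjugates $J_s(v)$ to $J_s(gv)$, and we let $g$ act by this operator.

The complex grading required in \cite{HY} is given by the generalized eigenvalues of $L^g(0)-\mu$. That definition also requires that a vector killed by all modes of negative degree lie in $W(0)$. This holds because, by the commutator formula, such a vector of degree $n>0$ generates a submodule concentrated in degrees at least $n$.
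\end{proof}

Case 4 covers every automorphism of an affine vertex operator algebra of a simple Lie algebra $\mathfrak g$ at a noncritical level. Indeed, $B$ restricts to a derivation $\operatorname{ad}h$ of $\mathfrak g$, the element $h$ is fixed by $g$ because $B$ commutes with $g$, and $\mathfrak g$ generates $V$. For a general $B$ we have the following weaker statement.

\begin{prop}\label{generic}
Let $V$ be strongly finitely generated of CFT type, and let $g$ be any automorphism. Then $A_{g_s}(V)\ne0$ for all but countably many real $s$.
\end{prop}
\begin{proof}
Enumerate the pairs $(\Phi_j,v_j)$ formed from a countable basis of the $g_0$-kernels and a basis of $V$. The vectors
\[
r_j(s)=\res_xY(e^{sxB/2\pi i}\Phi_j(x),x)v_j
\]
are polynomial in $s$. For real $s$ they span $R^{-1}O_{g_s}(V)$. If the assertion fails, then for some $k$ the span of $r_1(s),\dots,r_k(s)$ contains $\one$ for infinitely many $s$. Comparing ranks over $\C(s)$, it does so for all but finitely many complex $s$.

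For small purely imaginary $s$, the $k$ functions $e^{sxB/2\pi i}\Phi_j(x)$ still decay exponentially, so they are $g_s$-kernels. Thus $A_{g_s}(V)=0$ for some purely imaginary $s$. The eigenvalues of this $g_s$ have absolute value one, which contradicts Theorem \ref{exist}.
\end{proof}

The first example below shows that the condition $V_{(0)}=\C\one$ cannot simply be dropped. The second shows that ``lower bounded'' cannot be replaced by ``grading-restricted'' in Theorem \ref{exist}, even for a simple $V$ and an involution $g$. This is a difference from the $C_2$-cofinite case of \cite{DLM3}.

\begin{exam}\label{ex-zero}
Let $V=U\oplus U$ for a nonzero vertex operator algebra $U$, and let $g$ exchange the summands. The vector $e=(\one,-\one)$ satisfies $ge=-e$ and $Y(e,x)e=\one$. Hence $\one=e[z^{1/2}(z-1)^{-1}]e$ and $A_g(V)=0$. In fact $\one=e[z^a(z-1)^{-k}]e/\binom{a-1}{k-1}$ for all $a\in\frac12+\Z$ and $k\ge1$. So every $A_{g,n}(V)$ is zero, and by Corollary \ref{cat} every graded $g$-twisted module is zero.
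\end{exam}

\begin{exam}
Let $V=L_{-1/2}(\mathfrak{sp}_4)$, realized as the even part of two $\beta\gamma$-systems. Let $g$ change the signs of the generators of the second system. On $V_{(1)}$, the fixed space of $g$ is $\mathfrak k=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, and the $(-1)$-eigenspace $\mathfrak p$ has dimension $4$. The Sugawara vectors of $\mathfrak{sp}_4$ and of $\mathfrak k$ both equal the $\beta\gamma$ conformal vector $\omega$. So the sum of $u_{-1}u$ over an orthonormal basis is $5\omega$ for $\mathfrak{sp}_4$, $3\omega$ for $\mathfrak k$, and therefore $2\omega$ for $\mathfrak p$.

For a unit vector $u\in\mathfrak p$,
\[
u[z^{1/2}(z-1)^{-1}]u=u_{-1}u+\tfrac12u_0u-\tfrac18u_1u=u_{-1}u+\tfrac1{16}\one .
\]
Summing over a basis gives $\bar\omega=-1/8$ in $A_g(V)$. Thus the Casimir element of $\mathfrak k$ acts as $-3/8$ on every $A_g(V)$-module. Its eigenvalues on finite-dimensional $\mathfrak k$-modules are nonnegative, so $A_g(V)$ has no nonzero finite-dimensional module. A nonzero grading-restricted $g$-twisted module would provide one in a lowest weight space. Hence there is none.
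\end{exam}

\begin{rema}\label{open}
The statement one would like is that $A_g(V)\neq0$ for every $V$ of CFT type and every $g$. We have neither proved nor disproved it. For strongly finitely generated $V$, the remaining case is that of a nontempered $g$ for which $B$ is not inner in the sense of case 4; there we have only Proposition \ref{generic}. For vertex operator algebras that are not subquotients of strongly finitely generated ones, our results do not cover even automorphisms of finite order. In both situations the traces of Section 5 are not known to converge on the whole half plane $\Re t>0$, and in the first they can diverge.
\end{rema}

\end{document}
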